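\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}
\title[Smooth coboundary existence]{Smooth Solutions to the Coboundary Equation for Volume Preserving Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kwapie\'n's theorem, in the ergodic form due to Adams and Rosenblatt, writes each bounded mean-zero function on a standard probability space as
\[
f=g-g\circ T,
\]
with $g$ bounded and $T$ ergodic and measure preserving. These solutions are only measurable. We solve the same equation in the $C^\infty$ category. Let $M$ be a closed connected $n$-manifold with a smooth volume, and let $f$ be any smooth function with zero integral.
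\begin{itemize}
\item If $n\ge 3$, there is a solution in which $T$ is an ergodic volume preserving diffeomorphism and $g$ is smooth.
\item If $n\ge2$, the dynamics can be prescribed. One may take $T$ smoothly conjugate to any given volume preserving diffeomorphism whose periodic points are hyperbolic. This includes the Anosov and the minimal ones.
\item In both cases $\|g\|_\infty\le 40n\|f\|_\infty$. Linear growth in $n$ is unavoidable: on the $n$-torus, some $f$ forces $\|g\|_\infty\ge \frac n2\|f\|_\infty$.
\end{itemize}
For a uniquely ergodic volume preserving diffeomorphism, we also show that the smooth volume preserving rearrangements of a single non-zero $f$ meet every mean-zero smooth cohomology class.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns smooth solutions of the coboundary equation
\begin{equation}\label{cob}
f=g-g\circ T ,
\end{equation}
where $f$ is given and both $T$ and $g$ are unknown. Adams and Rosenblatt \cite{AR17,AR} studied this problem on a standard probability space. They proved that a mean-zero $f\in L^p$ has a solution with $T$ ergodic and $g\in L^{p-1}$. Much of the cohomology of dynamical systems, however, deals with diffeomorphisms and smooth functions, and there the equation is far more rigid. If $g$ is continuous, then $f$ must have zero integral for every $T$-invariant measure, and in particular zero sum over every periodic orbit. We show that all of these conditions can nevertheless be met, for every smooth mean-zero $f$.

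Let $M$ be a closed connected $C^\infty$ manifold of dimension $n\ge2$, not necessarily orientable. Let $\mu$ be a probability measure on $M$ with a smooth positive density. We write $\D$ for the group of $C^\infty$ diffeomorphisms preserving $\mu$, and $C^\infty_0$ for the smooth real functions with zero integral. The supremum norm is denoted by $\|\cdot\|$. A point of period $q$ for $S\in\D$ is \emph{hyperbolic} if the derivative of $S^q$ there has no eigenvalue of modulus one. The main positive result is the following.

\begin{thm}[Existence of smooth solutions]\label{pos-thm}
Let $n\ge3$ and $f\in C^\infty_0$. There exist an ergodic $T\in\D$ and $g\in C^\infty(M)$ such that $f=g-g\circ T$ and $\|g\|\le 40n\|f\|$.
\end{thm}

No genericity is required of $f$. It may be constant on open sets, or flat at all of its zeros. Theorem \ref{pos-thm} comes from a result in which the smooth conjugacy class of $T$ is chosen in advance.

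\begin{thm}[Prescribed dynamics]\label{dyn-thm}
Let $n\ge2$ and $f\in C^\infty_0$. There is an integer $N$ with the following property. If $S\in\D$ and all periodic points of $S$ of period at most $N$ are hyperbolic, then there exist $H\in\D$ and $g\in C^\infty(M)$ such that
\[
f=g-g\circ T,\qquad T=HSH^{-1},\qquad \|g\|\le 40n\|f\| .
\]
\end{thm}

For example, every smooth mean-zero function on a torus is a smooth coboundary for some Anosov diffeomorphism. When $S$ is uniquely ergodic, the zero cohomology class can be replaced by any other.

\begin{thm}[Arbitrary cohomology classes]\label{class-thm}
Let $S\in\D$ be uniquely ergodic, and let $f\in C^\infty_0$ be non-zero. For every $u\in C^\infty_0$ there exist $H\in\D$ and $g\in C^\infty(M)$ with $f\circ H-u=g-g\circ S$.
\end{thm}

The last theorem shows that the factor $n$ has the right order, and that hyperbolicity cannot be weakened to non-degeneracy. Here $\cat(M)$ is the Lusternik--Schnirelmann category, normalized so that $\cat(\mathbb T^n)=n$.

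\begin{thm}[Non-existence]\label{neg-thm}\
\begin{itemize}
\item There is $f\in C^\infty_0$ with $\|f\|=1$ such that every solution of \eqref{cob} with $T$ a $\mu$-preserving homeomorphism has $\|g\|_{L^\infty}\ge\cat(M)/2$.
\item There is a smooth mean-zero $f$ on the round $2$-sphere for which \eqref{cob} has no solution with $g\in L^1$ and $T$ conjugate in $\D$ to a rotation.
\end{itemize}
\end{thm}

The proof of Theorem \ref{pos-thm} also covers orientable surfaces of positive genus. We do not settle its analogue on the remaining surfaces, and we have not tried to optimize the constant $40$.

\section{Connections to Previous Research}

\subsection{Measurable solutions}
Kwapie\'n \cite{Kw} stated that every bounded mean-zero function is a coboundary with a bounded transfer function. Adams and Rosenblatt \cite{AR17} proved this with $T$ ergodic, and they found the sharp integrability for $f\in L^p$ in \cite{AR}. Ber, Borst and Sukochev \cite{BBS} obtained $\|g\|\le(1+\epsilon)\|f\|$, and \cite{BBBS} treats vector-valued functions. These proofs rearrange measurable sets, and they do not give continuity of $T$ or $g$. By Theorem \ref{neg-thm}, the bound $1+\epsilon$ fails in general once $T$ is a homeomorphism.

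\subsection{Smooth solutions for a fixed map}
Diophantine translations of tori solve \eqref{cob} for all $f\in C^\infty_0$ at once. No map with a periodic point can do this. For a transitive Anosov diffeomorphism, Liv\v sic \cite{Liv} showed that the sums over periodic orbits are the only obstructions, so the coboundaries have infinite codimension. Theorem \ref{dyn-thm} says that one change of coordinates makes all of these sums vanish.

\subsection{Sums of pullbacks}
The closest smooth result known to us is due to Buhovsky and Stoki\'c \cite{BS}. On a closed connected symplectic manifold, they write any smooth mean-zero function as a sum of Hamiltonian pullbacks of a given non-zero one. Their diffeomorphisms can be chosen independently of each other, whereas in \eqref{cob} all terms of an orbit sum come from a single map. We borrow from them the idea of cutting a uniformly small function into pieces so fine that its derivatives become harmless. Our general position lemma is a smooth version of a small boundary argument as in \cite{Lin}. Our marker lemma follows Bonatti--Crovisier \cite{BC} and Szab\'o \cite{Sz}.

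\subsection{Ergodic diffeomorphisms}
Anosov \cite{An} constructed smooth ergodic flows on all closed connected manifolds of dimension at least three. The general constructions of ergodic diffeomorphisms in \cite{BFK,DP} start on a disc and fix a skeleton of $M$ pointwise. They are unsuitable here, because $f$ must vanish at each fixed point and its zero set may lie in a small ball. In Section \ref{erg-sec} we build ergodic flows whose zeros are hyperbolic. That construction uses mirror symmetry as in Wilson's plug \cite{Wil}, and the volume preserving blow-up of Katok and Lewis \cite{KL}. See \cite{Go} for blow-ups along invariant submanifolds, and \cite{Bl} for ergodic flows on surfaces.

\subsection{Operator viewpoint}
Write $U_Tg=g\circ T$. Apart from the norm bounds, the first two theorems give the following identities.

\begin{cor}
If $n\ge3$, then
\[
C^\infty_0=\bigcup_{T\in\D\ \mathrm{ergodic}}(I-U_T)\,C^\infty(M).
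\]
If $n\ge2$ and all periodic points of $S\in\D$ are hyperbolic, then
\[
C^\infty_0=\bigcup_{H\in\D}(I-U_{HSH^{-1}})\,C^\infty(M).
\]
\end{cor}

\section{Smooth Coboundary Existence Theorem}\label{cob-sec}

Theorems \ref{dyn-thm} and \ref{class-thm} both follow from the next statement.

\begin{thm}\label{cet}
Let $f\in C^\infty_0$ with $\|f\|=1$. There is an integer $N$ with the following property. Let $S\in\D$, and suppose that the set $P$ of its points of period at most $N$ consists of hyperbolic points. Let $u\in C^\infty_0$ vanish near $P$, with $\|u\|\le1/N$. Then
\[
f\circ H-u=g-g\circ S
\]
for some $H\in\D$ and $g\in C^\infty(M)$ with $\|g\|\le40n$.
\end{thm}

The plan is to rearrange $f$ so that it is close to a coboundary, except on a set which every orbit visits rarely. We then move the error along orbits into a family of short towers. There it becomes uniformly small, and a further rearrangement removes it exactly.

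Put $\Delta g=g-g\circ S$. We write $\varphi\sim_A\psi$ if $\varphi-\psi=\Delta g$ for a smooth $g$ with $\|g\|\le A$. We will often use the identities
\begin{equation}\label{move}
\varphi-\varphi\circ S^{j}=\Delta\sum_{i=0}^{j-1}\varphi\circ S^i,\qquad
\varphi-\varphi\circ S^{-j}=-\Delta\sum_{i=1}^{j}\varphi\circ S^{-i}.
\end{equation}
The set $P$ is compact and its points are isolated, so it is finite.

\subsection{Cells and Rearrangements}
A \emph{cell} is the image of $[-1,1]^n$ under an embedding, defined near the cube, whose Jacobian with respect to $\mu$ is constant. The following facts are standard.

\begin{lem}\label{disc}
Let $\Omega\subset M$ be open and connected.
\begin{enumerate}
\item If $\Omega$ is diffeomorphic to $\R^n$, each compact subset of $\Omega$ lies in the interior of a cell contained in $\Omega$.
\item Let $Z_1,\dots,Z_k\subset\Omega$ be disjoint smoothly embedded compact convex bodies. Let $h_i$ be $\mu$-preserving embeddings into $\Omega$ of neighborhoods of the $Z_i$, with the sets $h_i(Z_i)$ disjoint. If $\Omega$ is orientable, assume that the $h_i$ preserve orientation. Then some $h\in\D$, supported in $\Omega$, equals $h_i$ on $Z_i$ for all $i$.
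\end{enumerate}
\end{lem}

\begin{proof}
For (1), take a large cube in $\Omega$ and make its density constant by reparametrizing one coordinate at a time. Then pass to a slightly smaller cube.

For (2), the disc theorem \cite{Pa} gives a diffeomorphism supported in $\Omega$ which equals $h_i$ near $Z_i$. It changes $\mu$ by a density of total mass zero, compactly supported in $\Omega\setminus\bigcup h_i(Z_i)$. This set is connected since $n\ge2$, so Moser's method \cite{Mo} corrects the density within it.
\end{proof}

\begin{lem}\label{pack}
Let $\Omega\subset M$ be open and connected, let $I$ be a compact interval, and let $\varphi,\varphi^*:M\to I$ be continuous. Put
\[
\Phi(s)=\mu(\Omega\cap\{\varphi\le s\}),\qquad \Phi^*(s)=\mu(\Omega\cap\{\varphi^*\le s\}).
\]
Let $\epsilon,\eta,\gamma>0$. Suppose that $|\Phi-\Phi^*|\le\eta/2$, and that $\mu(\Omega\cap\varphi^{-1}J)\ge\eta$ for every open interval $J\subset I$ of length $\epsilon$. If $B_1,\dots,B_l\subset\Omega$ are disjoint cells of sufficiently small diameter and
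\[
\gamma\le\mu\Big(\Omega\setminus\bigcup B_i\Big)<\eta/2,
\]
then some $h\in\D$ supported in $\Omega$ satisfies $|\varphi\circ h-\varphi^*|\le6\epsilon$ on $\bigcup B_i$.
\end{lem}

\begin{proof}
Choose disjoint cells $R_1,\dots,R_r\subset\Omega$ of total measure at least $\mu(\Omega)-\gamma/2$, and numbers $b_1\le\dots\le b_r$ in $I$, with $|\varphi-b_j|\le\epsilon$ on $R_j$. If the $B_i$ are small, then $\mu(B_i)\le\gamma/(4r)$ and $|\varphi^*-a_i|\le\epsilon$ on $B_i$ for some $a_i\in I$. Order the $B_i$ so that the $a_i$ increase.

Assign consecutive $B_i$ to $R_1$ as long as their total measure stays below $\mu(R_1)$. Then continue with $R_2$, and so on. The total measure left unused in the $R_j$ that have been passed is at most $\gamma/4$. Hence every $B_i$ is assigned. If $B_i$ is assigned to $R_j$, then
\begin{align*}
\Phi^*(a_i-2\epsilon)&<\sum_{i'<i}\mu(B_{i'})+\frac\eta2\le\sum_{j'\le j}\mu(R_{j'})+\frac\eta2\le\Phi(b_j+\epsilon)+\frac\eta2,\\
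\Phi(b_j-2\epsilon)&\le\sum_{j'<j}\mu(R_{j'})+\frac\gamma2\le\sum_{i'<i}\mu(B_{i'})+\gamma<\Phi^*(a_i+\epsilon)+\frac\eta2 .
\end{align*}
By the two hypotheses on $\Phi$, these inequalities force $|a_i-b_j|\le4\epsilon$. Embed the cells assigned to $R_j$ as disjoint parallel slabs in its interior, preserving measure and reflecting if necessary. Lemma \ref{disc} now gives $h$.
\end{proof}

\subsection{Rare Sets and Markers}
Call $E\subset M$ \emph{$k$-rare} if at most $k$ of any $N$ consecutive terms of an orbit lie in $E$. A measurable $k$-rare set has measure at most $k/N$. A compact $k$-rare set has a $k$-rare open neighborhood, by compactness.

\begin{lem}\label{gen}
Let $Y$ be a finite union of smoothly embedded closed simplices or spheres of dimension less than $n$. There are diffeomorphisms $h$, arbitrarily close to the identity, for which $h(Y)$ is $n$-rare.
\end{lem}

\begin{proof}
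After a small perturbation, $Y$ has an open neighborhood $Y'$ whose closure misses $P$. For $0=j_0<\dots<j_n<N$ and $p\in\overline{Y'}$, the points $S^{j_i}p$ are distinct. By compactness, there are vector fields $X_1,\dots,X_d$ whose values span $\bigoplus_iT_{S^{j_i}p}M$ for all such choices. Let $h_t$ be the time-one map of $\sum t_iX_i$. For small $t\in\R^d$ and $p\in Y'$, the map
\[
(t,p)\mapsto\big(h_t^{-1}S^{j_0}p,\dots,h_t^{-1}S^{j_n}p\big)\in M^{n+1}
\]
is a submersion. The set $Y^{n+1}$ is a finite union of submanifolds of codimension at least $n+1$. Its preimage therefore has dimension at most $d-1$, and projects to a null set in $\R^d$. Any small $t$ outside these finitely many null sets will do.
\end{proof}

In particular, $M$ has arbitrarily fine smooth triangulations with $n$-rare $(n-1)$-skeleton.

\begin{lem}\label{marker}
Let $m\ge1$ and suppose $L_1=(n+1)(2m+1)\le N$. Let $C\subset M\setminus P$ be compact, and let $\Omega$ be an open set containing $\bigcup_{j=0}^{L_1}S^jC$. There is an open set $W$ such that
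\begin{equation}\label{mark}
\overline W\subset\Omega,\qquad \overline W\cap S^j\overline W=\emptyset\quad(1\le j\le m),
\end{equation}
and $C\subset\bigcup_{|j|\le L_1}S^jW$.
\end{lem}

\begin{proof}
Write $C$ as a finite union of compact sets $C_i$, each having an open neighborhood $V_i$ with $V_i\cap S^jV_i=\emptyset$ for $1\le j\le L_1$. Starting from $W=\emptyset$, we cover the $C_i$ one at a time. At each stage $W$ is a finite union of smooth open balls, \eqref{mark} holds, and $\partial W$ is $n$-rare.

Let $R=C_i\setminus\bigcup_{|j|\le L_1}S^jW$ and $p\in R$. Divide the times $0\le j<L_1$ into $n+1$ blocks of length $2m+1$. At these times $S^jp$ is never in $W$, and it is in $\partial W$ at most $n$ times. So some block contains no visit to $\overline W$. Let $t(p)$ be its center. Choose a ball $B_p\ni p$ whose closure lies in $V_i\cap S^{-t(p)}\Omega$ and also avoids $\overline W$ throughout this block. Cover $R$ by finitely many $B_p$, and add the balls $S^{t(p)}B_p$ to $W$.

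Condition \eqref{mark} still holds between old and new points, by the choice of block. A violation between two new balls would give $t(p)+j=t(p')$ with $1\le j\le m$, by the choice of $V_i$. This is impossible, since the centers differ by multiples of $2m+1$. Finally, \eqref{mark} and the covering of $C_1\cup\dots\cup C_i$ persist under small perturbations of $W$. So Lemma \ref{gen} lets us make $\partial W$ $n$-rare again.
\end{proof}

\subsection{Exact Correction on Towers}\label{tower-sec}
By Sard's theorem, there is $c>0$ such that $c$ and $-c$ are regular values attained by $f$. Choose charts
\[
U_\pm=(-3,3)\times(0,b)\times(0,b)^{n-2}
\]
with coordinates $(t,y,z)$, extending over the closed box, in which $\mu$ is Lebesgue measure and
\[
f=\pm(c+at),\qquad 0<3a<c .
\]
These choices depend only on $f$.

A \emph{control system} is a finite family of cells $Q_k$ such that the sets $S^jQ_k$, $0\le j\le7$, are pairwise disjoint. We call $\bigcup_kS^jQ_k$ its \emph{level} $j$, and we put $v=\sum_k\mu(Q_k)$. Each $S^jQ_k$ inherits coordinates $x\in[-1,1]^n$ from $Q_k$. Let
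\[
\ell_0=\ell_1=\ell_2=\ell_3=x_1,\qquad \ell_4=\ell_5=x_1+x_2,\qquad \ell_6=\ell_7=x_1-x_2 .
\]
We say that $H\in\D$ is \emph{adapted} if it sends $S^jQ_k$ into $U_+$ for even $j$, and into $U_-$ for odd $j$, by an affine map
\[
t=\ell_j(x),\qquad
y=\begin{cases}y_{jk}\pm\lambda_kx_2,&j\le3,\\ y_{jk}\pm\lambda_kx_1,&j\ge4,\end{cases}
\qquad z_i=\frac b2+\frac b4x_{i+2},
\]
and different cells in the same box have disjoint $y$-intervals. Preservation of measure makes $\lambda_k$ proportional to $\mu(Q_k)$. So there is room for such affine maps whenever $v<v_0$, where $v_0>0$ depends only on $b$ and $n$. The signs allow either orientation. If $H$ is adapted, then $f\circ H=(-1)^j(c+a\ell_j)$ on level $j$. In particular, its values on levels $2i$ and $2i+1$ cancel.

\begin{prop}\label{absorb}
There is an absolute constant $\delta\in(0,1)$ with the following property. Let $H$ be adapted to a control system. Let $w\in C^\infty_0$ be supported in the interior of level $0$, with $\|w\|\le\delta a$. Then $f\circ H'\sim_2 f\circ H-w$ for some $H'\in\D$.
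\end{prop}

No bound on the derivatives of $w$ is assumed.

\begin{proof}
\emph{Step 1: Turning thin slabs.}
Fix a smooth $\beta\ge0$, supported in $(-\frac13,\frac13)$, with $\sum_{i\in\frac12\Z}\beta(\,\cdot-i)=1$. Put $\kappa=\delta\|\beta'\|$. Choose $r<1$ so that $w$ is supported in $(-r,r)^n$ in every $Q_k$. For large $\omega$, and $i\in\frac12\Z$ with $|i|\le r\omega+1$, consider the slab
\[
\Sigma_i=\{|\omega x_2-i|\le\tfrac13,\ |x_l|\le r\text{ for }l\ne2\}
\]
and the affine map of determinant one
\[
\theta_i(x)=\Big(\frac94(\omega x_2-i),\ \frac i\omega-\frac{4x_1}{9\omega},\ x_3,\dots,x_n\Big).
\]
On $\theta_i(\Sigma_i)$ we have $|x_1|\le\frac34$ and $|\omega x_2-i|\le\frac49$. Fix $e\in\{0,1\}$. The slabs with $i\in\frac e2+\Z$ are disjoint and lie in the open cube, and the same is true of their images. By Lemma \ref{disc}, there is a compactly supported, measure preserving diffeomorphism $h_e$ of the open cube which equals $\theta_i$ on each of these slabs.

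Let $h$ act by $h_0$ on levels $0,1$, by $h_1$ on levels $2,3$, and by the identity elsewhere. Put $H_1=H\circ h$. The changes on paired levels cancel, so \eqref{move} gives $f\circ H_1\sim_{2a}f\circ H$. Define
\[
w_e=w\sum_{i\in\frac e2+\Z}\beta(\omega x_2-i),\qquad w'=w_0+w_1\circ S^{-2},\qquad \psi=\frac1a\,w'\circ H_1^{-1}.
\]
Then $w'\sim_aw$, and $\psi$ is supported in $U_+\cap\{|t|<\frac34\}$. On each slab, $H_1$ carries $\frac4{9\omega}\partial_{x_2}$ to $\partial_t$. Hence, for $\omega$ large enough,
\[
|\partial_t\psi|\le\frac4{9a}\Big(\|\beta'\|\,\|w\|+\frac{\|\partial_{x_2}w\|}\omega\Big)\le\kappa .
\]

\emph{Step 2: Restoring the distribution.}
Take $\delta$ so small that $\kappa\le\frac12$. For fixed $(y,z)$, the map $t\mapsto t-\psi$ is a diffeomorphism which changes the Lebesgue density by at most $2\kappa$. It is the identity unless $(y,z)$ lies in the projection of the images of levels $0$ and $2$, a set of measure $v$.

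So the distribution of $t-\psi$ on $U_+$, minus that of $t$, has a smooth density bounded by $2\kappa v$ and supported in $[-\frac34,\frac34]$. This density has total mass zero, and its first moment is $-\int\psi\,d\mu=0$. It therefore equals $vD''$, where $D$ is smooth, is supported in $[-\frac34,\frac34]$, and satisfies $\|D\|_{C^2}=O(\kappa)$. We cancel it using levels $4$ and $6$.

Fix a smooth $\chi_0$ supported in $[-\frac34,\frac34]$ with $\int\chi_0=1$. Let $\zeta(x_3,\dots,x_n)$ be smooth and compactly supported in $(-1,1)^{n-2}$, with values in $[0,2]$ and mean $1$. For $n=2$, take $\zeta=1$. Put
\[
\widetilde D=D-\frac{\chi_0}2\int D,\qquad
\Gamma(x)=-8\zeta\,\partial_{x_2}^2\big[\widetilde D(x_1+x_2)\chi_0(x_1-x_2)\big].
\]
The function $\Gamma$ is supported in the open cube and has zero integral in $x_2$. Also $\|\Gamma\|<1$ if $\delta$ is a sufficiently small absolute constant. Integrate by parts twice and use $x_1\pm x_2$ as variables. For every smooth $\phi$, this gives
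\begin{equation}\label{bal}
\begin{split}
2^{-n}\int\Gamma(x)\big[\phi(x_1+x_2)+\phi(x_1-x_2)\big]\,dx
&=-\int\Big(\widetilde D+\chi_0\int\widetilde D\Big)\phi''\\
&=-\int D''\phi .
\end{split}
\end{equation}

With the other coordinates fixed, let $x_2\mapsto\tau(x)$ be the inverse of $s\mapsto s+\int_{-1}^s\Gamma\,dx_2$. It sends Lebesgue measure to the density $1+\Gamma$, and $\tau=x_2$ near the boundary of the cube. Let $w''$ equal $a(\tau-x_2)$ on level $4$, $-a(\tau-x_2)$ on level $6$, and zero elsewhere. Then $w''\sim_{2a}0$. Define
\[
\tilde f=f+(w''-w')\circ H_1^{-1},\qquad \tilde t=(\tilde f-c)/a\quad\text{on }U_+ .
\]
On levels $4$ and $6$ we have $\tilde t\circ H_1=x_1+\tau$ and $x_1-\tau$, respectively. By \eqref{bal}, $\tilde t$ and $t$ have the same distribution on $U_+$. On these two levels $\partial_t$ corresponds to $\partial_{x_2}$ and $-\partial_{x_2}$, respectively, so $\partial_t\tilde t>0$ throughout $U_+$. Moreover, $\tilde f-f$ has compact support in $U_+$.

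\emph{Step 3: Restoring the volume.}
The map $\sigma_1=(\tilde t,y,z)$ is a compactly supported diffeomorphism of $U_+$. It sends $\mu$ to $\rho\mu$, where $\int(\rho-1)\,dy\,dz=0$ for each $t$. By iterated integration in $(y,z)$, we can write $\rho-1=\dv X$, where $X$ is a smooth compactly supported field with no $\partial_t$ component. The time-dependent field $X/((1-s)\rho+s)$, $0\le s\le1$, generates a diffeomorphism $\sigma_2$ which preserves $t$ and sends $\rho\mu$ to $\mu$.

Thus $\sigma=\sigma_2\sigma_1\in\D$ and $f\circ\sigma=\tilde f$. For $H'=\sigma H_1$ we obtain
\[
f\circ H'=f\circ H_1+w''-w'\sim_{5a}f\circ H-w .
\]
Since $a<\frac13$, this proves the proposition.
\end{proof}

\subsection{Proof of the Main Positive Result}

\begin{proof}[Proof of Theorem \ref{cet}]
\emph{Step 1: Constants.}
Choose $m\ge16$ with $1/m<v_0$, and put $L_1=(n+1)(2m+1)$. Choose an integer $L$ so large that
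\begin{equation}\label{Lchoice}
\Big\lfloor\frac{L-L_1-7}{2L_1+1}\Big\rfloor-n\ge\frac L{3L_1},\qquad \frac{105nL_1}L\le\delta a .
\end{equation}
Put $\epsilon=1/L$ and $I=f(M)$. The open set $M\setminus(\overline U_+\cup\overline U_-)$ is connected and contains the extremal points of $f$. So $f$ maps it onto $I$, and there is $\eta>0$ such that
\begin{equation}\label{eta}
\mu\big(f^{-1}J\setminus(\overline U_+\cup\overline U_-)\big)\ge2\eta
\end{equation}
for every open interval $J\subset I$ of length $\epsilon$. Finally, choose integers $q$ and $N$ with
\[
q\ge\max(64,32/\eta),\qquad N\ge\max(2L+1,q),\qquad \frac{9n+3}N<\frac\eta2 .
\]
None of these constants depends on $S$. Now let $S$ and $u$ be as in the theorem.

\emph{Step 2: The short periodic orbits.}
Proposition \ref{local} in the appendix gives a $\mu$-preserving embedding $h_P$ near $P$, sending $P$ to zeros of $f$. It also gives a smooth $G_0$, vanishing on $P$, with $f\circ h_P=\Delta G_0$ near $P$. After cutting off, we may assume $\|G_0\|\le\epsilon$.

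At each point of $P$, take coordinates $(x^s,x^u)$ tangent to the hyperbolic splitting. Use norms in which $DS$ contracts the stable spaces and $DS^{-1}$ contracts the unstable spaces. Put $\rho=\max(|x^s|,|x^u|)$ and $O=\{\rho\le r\}$.

Near $P$, wherever $|x^u|\ge|x^s|$ and $\rho>0$, the map $S$ preserves the first inequality and strictly increases $\rho$. The same holds for $S^{-1}$ when $|x^s|\ge|x^u|$. On some fixed neighborhood of $P$, this increase continues for $N$ steps. If $r$ is small, points outside that neighborhood cannot reach $O$ within $N$ steps in either direction. Hence
\begin{equation}\label{escape}
\text{if $p\notin\inte O$, then $\{S^jp\}_{j=1}^N$ or $\{S^{-j}p\}_{j=1}^N$ misses $O$.}
\end{equation}
In particular, $\partial O$ is $2$-rare. By compactness, there is an open $O'\supset O$ such that, for each $p\notin\inte O$, one of these two segments even misses $O'$.

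We take $r$ so small that $u=0$ and $f\circ h_P=\Delta G_0$ on $O$, that $h_P(O)$ misses $\overline U_\pm$, and that $\mu(O)\le\eta/(24q)$. If $P$ is empty, take $O=O'=\emptyset$ and $G_0=0$.

\emph{Step 3: A control system which is visited regularly.}
Apply Lemma \ref{marker} to
\begin{align*}
C&=\{p:S^jp\notin O'\text{ for }0\le j\le L_1+7\},\\
\Omega&=\{p:S^jp\notin O\text{ for }0\le j\le7\}.
\end{align*}
We get $W$, and we choose a compact $W_0\subset W$ with $C\subset\bigcup_{|j|\le L_1}S^jW_0$. Take a triangulation with $n$-rare skeleton, so fine that the simplices meeting $W_0$ lie in $W$. Let $E_0$ be an $n$-rare open neighborhood of the skeleton. Inside each open $n$-simplex meeting $W_0$, choose a cell $Q_k$ whose interior contains the part of that simplex outside $E_0$.

By \eqref{mark}, the $Q_k$ form a control system with $v\le1/m<v_0$. The union $K$ of its levels misses $O$. Let $\chi:M\to[0,1]$ be smooth, supported in $\bigcup\inte Q_k$, and equal to $1$ on $\bigcup Q_k\setminus E_0$. We claim that
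\begin{equation}\label{visits}
\Lambda:=\sum_{|j|\le L}\chi\circ S^j\ge\frac L{3L_1}\qquad\text{on }M\setminus\inte O .
\end{equation}
Indeed, if $p\notin\inte O$, then $S^jp\in C$ for $L-L_1-7$ consecutive values of $j$ in $[-L,L]$. Each block of $2L_1+1$ such values contains a visit to $W_0$. At most $n$ of these visits fall in $E_0$, and $\chi=1$ at the others. So \eqref{Lchoice} gives the claim.

By Lemma \ref{disc}, there is an adapted $H_0\in\D$ which equals $h_P$ on $O$. Put $F_0=f\circ H_0$ and $M'=M\setminus(K\cup O)$. The set $M'$ is open and connected. By \eqref{eta}, $\mu(M'\cap F_0^{-1}J)\ge\eta$ for each open $J\subset I$ of length $\epsilon$.

\emph{Step 4: A coboundary with nearly the right distribution.}
Since paired levels cancel, the normalized distribution $\lambda$ of $F_0$ on $M\setminus K$ has mean zero. For $l\ge1$, average the quantile function of $\lambda$ over each of $l$ equal subintervals of $[0,1]$. This gives $l$ numbers in $I$ with sum zero, whose empirical distribution function is within $1/l$ of that of $\lambda$. Order them so that all partial sums lie in $[-1,1]$, by always adding a term whose sign is opposite to that of the current sum.

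Almost no point has period less than $q$. Take a maximal measurable set with $q$ disjoint iterates. Its return times partition $M$, modulo a null set, into finitely many columns with floors $A,SA,\dots,S^{l-1}A$, where $q\le l<2q$. Subdivide the columns so that each floor lies in $K$, in $O$, or in $M'$. Discard the columns with a floor in $O$, and replace the remaining bases by compact subsets. Since $2q\mu(O)\le\eta/12$, we can do this with a total loss of measure at most $\eta/8$.

Visits to $K$ come in runs of length $8$ whose starting times differ by more than $16$. So each column has at least $q/4$ floors in $M'$. Assign to these floors the ordered list constructed above, and assign $0$ to the floors in $K$. Write $\alpha_{A,j}$ for the number assigned to $S^jA$.

Choose smooth functions $0\le\chi_A\le1$ equal to $1$ on $A$. Take their supports so close to $A$ that the enlarged floors are still disjoint, and the floors in $M'$ remain in $M'$. Put
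\[
F^*=\sum_A\sum_j\alpha_{A,j}\,\chi_A\circ S^{-j}.
\]
Then $F^*$ takes values in $I$ and vanishes on $K\cup O$. The bound on partial sums and \eqref{move} give $F^*\sim_10$. For all $s$,
\[
\big|\mu(M'\cap\{F^*\le s\})-\mu(M'\cap\{F_0\le s\})\big|\le\frac4q+\frac\eta8+\mu(O)<\frac\eta2 .
\]

\emph{Step 5: Matching off a rare set.}
Choose a $1$-rare closed ball $D_0\subset M'$. Let $E_1$ be a $3$-rare open neighborhood of $\partial O\cup D_0$. Let $E_2=\bigcup_{j=0}^7S^jE_0$, which is $8n$-rare and contains $\partial K$. Then $M'\setminus(E_1\cup E_2)$ is a compact subset of $M'\setminus D_0$.

Take a second, very fine triangulation, with an $n$-rare open neighborhood $E_3$ of its skeleton. The set $E=E_1\cup E_2\cup E_3$ is $(9n+3)$-rare. As in Step 3, we obtain arbitrarily small disjoint cells $B_i\subset M'\setminus D_0$ which cover $M'\setminus E$. They satisfy
\[
\mu(D_0)\le\mu\Big(M'\setminus\bigcup B_i\Big)\le\frac{9n+3}N<\frac\eta2 .
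\]
Apply Lemma \ref{pack} to $F_0$ and $F^*$ on $M'$, with $\gamma=\mu(D_0)$, to get $h$. Put $H=H_0\circ h$ and $F=f\circ H$. Then $H$ is adapted, $F=\Delta G_0$ on $O$, and $|F-F^*|\le6\epsilon$ on $M'\setminus E$.

Let $F_K=F\sum_{j=0}^7\chi\circ S^{-j}$. Paired levels cancel, so $F_K\sim_10$. Also $F_K=F$ on $K\setminus E$. The error
\[
\Psi=F-F_K-F^*-\Delta G_0-u
\]
belongs to $C^\infty_0$ and vanishes on $O$. It satisfies $|\Psi|\le9\epsilon$ off $E$, and $|\Psi|\le2+3\epsilon$ everywhere. Since $2L+1\le N$ and $n\ge2$,
\begin{equation}\label{sum}
\sum_{|j|\le L}|\Psi|\circ S^j\le9\epsilon(2L+1)+2(9n+3)\le35n .
\end{equation}

\emph{Step 6: Removing the error.}
By \eqref{visits}, $\Psi/\Lambda$ is smooth when extended by zero on $O$. Put
\[
\varphi_j=\frac\Psi\Lambda\cdot\chi\circ S^j,\qquad
w=\sum_{|j|\le L}\varphi_j\circ S^{-j}=\chi\sum_{|j|\le L}\frac\Psi\Lambda\circ S^{-j}.
\]
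Then $\sum_j\varphi_j=\Psi$ and $\sum_j|\varphi_j|=|\Psi|$. So \eqref{move} and \eqref{sum} give $w\sim_{35n}\Psi$. In particular, $\int w\,d\mu=0$. The function $w$ is supported in the interior of level $0$. By \eqref{visits}, \eqref{sum} and \eqref{Lchoice},
\[
\|w\|\le\frac{105nL_1}L\le\delta a .
\]
Proposition \ref{absorb} now gives $H'\in\D$ with
\[
f\circ H'\sim_2F-w\sim_{35n}F-\Psi=F_K+F^*+\Delta G_0+u\sim_3u .
\]
Since $35n+5\le40n$, the theorem is proved.
\end{proof}

\begin{proof}[Proof of Theorems \ref{dyn-thm} and \ref{class-thm}]
We may assume $\|f\|=1$. For Theorem \ref{dyn-thm}, take $u=0$ and replace $g$ by $g\circ H^{-1}$.

For Theorem \ref{class-thm}, note that $S$ has no periodic points. The averages $\frac1k\sum_{j<k}u\circ S^j$ tend to zero uniformly, and by \eqref{move} they are smoothly cohomologous to $u$. Apply Theorem \ref{cet} to one of them.
\end{proof}

\section{Ergodic Transformation Solutions}\label{erg-sec}

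To deduce Theorem \ref{pos-thm}, we need ergodic maps whose short periodic orbits are hyperbolic. The notation of Section \ref{cob-sec} is not used in this section.

Call a smooth vector field on a closed connected manifold \emph{good} if it preserves a smooth positive density, its flow is ergodic for that density, and all its zeros are hyperbolic. Call the manifold good if it carries such a field. A rationally independent linear flow shows that $\mathbb T^n$ is good.

\begin{prop}\label{flow}
Every closed connected manifold of dimension $n\ge3$ is good.
\end{prop}

We reach every manifold from the torus by two operations which keep the orbit structure almost everywhere. Surgery moves within a cobordism class, and blow-up changes the class.

\subsection{Surgery}
Let $\K$ be $\R$ or $\C$. A \emph{saddle bundle} is a bundle $\nu=\nu^s\oplus\nu^u$ of $\K$-vector spaces with inner products, over a closed connected base $F$, in which both summands have positive rank. For $\K=\C$ we allow transition maps that are conjugate-linear on both summands at once. We always take the total space to have real dimension $n$, and we write $x=(x^s,x^u)$ for its vectors.

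Give $F$ a smooth density, and give the fibers Lebesgue measure. Let $Y_F$ be a small multiple of the gradient of a Morse function on $F$. Lift it to $\nu$ by a connection preserving all of the above structure, and add a vertical field $x\mapsto Ax$. Here $A$ is $\K$-linear and self-adjoint, preserves the summands, is negative definite on $\nu^s$ and positive definite on $\nu^u$, and has real trace $-\dv Y_F$. Such an $A$ exists because $Y_F$ is small.

The resulting \emph{model field} $Y$ preserves volume and has only hyperbolic zeros. Along its orbits, $|x^s|$ decreases and $|x^u|$ increases at exponential rates. Put
\[
V=\{|x^s|=1\},\qquad \Sigma=V\cap\{x^u=0\},\qquad V_\epsilon=V\cap\{|x^u|\le\epsilon\},
\]
with $0<\epsilon<1$, and co-orient $V$ by $Y$. Let $B$ be the closure of the union of the orbit segments in $\{|x^s|\le1,\ |x^u|\le1\}$ which start on $V_\epsilon$. This is a compact manifold with corners which contains $F$ in its interior. Its faces are the entrance $V_\epsilon$, the exit $B\cap\{|x^u|=1\}$, and a side consisting of the orbits from $\partial V_\epsilon$.

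Suppose a neighborhood of $\Sigma$ in $V$ is embedded in $M$ as a co-oriented hypersurface. For small $\epsilon$, thicken $V_\epsilon$ to $V_\epsilon\times[0,1]\subset M$, and attach $B\times[0,1]$ along it to the top of $M\times[0,1]$. This gives a cobordism from $M$ to a manifold $M^+$. Up to diffeomorphism, $M^+$ is obtained by replacing $V_\epsilon\times[0,1]$ with the double $\widehat B$ of $B$ along its exit.

If $F$ is a point, $\nu^s=\R^k$ and $A$ is scalar on each summand, then $B$ is a $k$-handle. In that case $M^+$ is the result of ordinary surgery on a framed $S^{k-1}$; see \cite[\S3]{Mi}.

\begin{lem}\label{surgery}
If $M$ is good, then $M^+$ carries a good field. This field and its invariant density agree with the model ones near a copy of $F$.
\end{lem}

\begin{proof}
Let $X$ be a good field on $M$. We first make $V$ transverse to $X$, using the following form of \cite[Theorem 4.4.1]{EM}. Let $\Sigma$ be a compact submanifold of positive codimension in a hypersurface $V\subset M$, and let $G_\tau$ be a homotopy of hyperplane fields along $V$ with $G_0=TV$. Then, after an arbitrarily $C^0$-small isotopy of $\Sigma$ in $V$, a neighborhood of $\Sigma$ in $V$ has an isotopy in $M$ whose tangent planes stay arbitrarily close to $G_\tau$.

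We may assume that $\Sigma$ misses the zeros of $X$. Since $\dim\Sigma\le n-2$, the positive unit normal of $V$ is homotopic to $X/|X|$ near $\Sigma$. Apply the quoted theorem to the orthogonal hyperplanes, and decrease $\epsilon$. We may then assume that $X$ is positively transverse to $V_\epsilon$.

The two fields $X$ and $Y$ induce positive flux densities on $V$ near $\Sigma$. Their difference is the divergence of a field vanishing on $\Sigma$, found by radial integration in the variable $x^u$. By Moser's method, a further isotopy within $V$ makes the two densities equal near $\Sigma$. Decrease $\epsilon$ again, and take $V_\epsilon\times[0,1]$ to be a short flow box of $X$.

On $\widehat B$, use the field $Y$ on the first copy of $B$ and $-Y$ on the second. Flow coordinates along the common exit make this field and its density smooth. Every orbit entering at $p\in V_\epsilon\setminus\Sigma$ leaves through the same point $p$ of the second copy of $V_\epsilon$. These orbits cover $\widehat B$ up to a null set.

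Multiply the field on $\widehat B$ by a positive function, equal to $1$ near both copies of $F$, and divide the density by that function. Choose it so that the crossing time near the side is that of the flow box. We can then glue $\widehat B$ in place of the flow box by flow coordinates. The densities match because the fluxes do.

The new field preserves a smooth positive density, and its zeros are hyperbolic. Almost every orbit meets $V_\epsilon$, and the first return map to $V_\epsilon$ is unchanged almost everywhere. So the new flow is ergodic.
\end{proof}

\begin{lem}\label{bordism}
Let $M_0$ be good and let $M$ be closed and connected, both of dimension $n\ge3$. Suppose that they are oriented and oriented cobordant, or that $M$ is non-orientable and cobordant to $M_0$. Then $M$ is good.
\end{lem}

\begin{proof}
Take a connected cobordism from $M_0$ to $M$, oriented in the first case. It has a handle decomposition with handles of indices $1,\dots,n$, attached in increasing order. By Lemma \ref{surgery}, the level $M_1$ above the handles of index at most $n-1$ is good.

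Read from the other end, $M_1$ is obtained from $M$ by surgeries on $0$-spheres. Hence it is the connected sum of $M$ with copies of $S^1\times S^{n-1}$. In the first case this holds because the cobordism is oriented. In the second case it holds because twisted and untwisted handles give the same result on a non-orientable manifold. Each such summand is removed by surgery on a circle. Since $2\le n-1$, Lemma \ref{surgery} applies to these surgeries too.
\end{proof}

\subsection{Blow-ups}
Let $\nu$ be a saddle bundle of $\K$-rank $r$. Let $Z(\nu)$ be its fiberwise projective completion, a bundle over $F$ with fiber $\K P^r$. Let $\tilde\nu$ be the tautological $\K$-line bundle over the projectivization of $\nu$. Then $Z(\nu)$ is the union of the disc bundles of $\nu$ and $\tilde\nu$ along their common boundary.

\begin{lem}\label{blow}
Let $n\ge3$. If an unoriented cobordism class contains a good manifold, then so does its sum with $[Z(\nu)]$. The same holds for oriented classes and both of $\pm[Z(\nu)]$, provided that $\K=\C$ and $Z(\nu)$ is oriented.
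\end{lem}

\begin{proof}
Let $M_0$ be a good representative. In the unoriented case we may take it non-orientable, by Lemma \ref{bordism}. The sphere bundle of $\nu\oplus\R$ is a connected boundary, and it contains $V_\epsilon$ as a two-sided hypersurface. Its connected sum with $M_0$ is good by Lemma \ref{bordism}.

Apply Lemma \ref{surgery} to this connected sum, choosing $A$ to have distinct eigenvalues over the finitely many zeros of $Y_F$. We obtain a good $M^+$ in the class of $M_0$, whose field equals $Y$ near $F$. In the oriented case $V$ is connected, so the cobordism to $M^+$ is oriented. By the choice of co-orientation of $V$, we can make $M^+$ induce either orientation on $\nu$.

Off their zero sections, $\nu$ and $\tilde\nu$ are naturally identified. Remove $F$ from $M^+$, and glue in a neighborhood of the zero section of $\tilde\nu$ by the map
\[
\Theta(x)=|x|^{r-1}x .
\]
The resulting manifold has class $[M_0]\pm[Z(\nu)]$, with the sign at our disposal. We check that it is good.

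Let $d=\dim_\R\K$. In polar coordinates, $\Theta$ takes the radial density $\varrho^{dr-1}d\varrho$ to a constant multiple of $\varrho^{d-1}d\varrho$. So the invariant density extends to a smooth positive density on $\tilde\nu$.

The field $Y$ is invariant under multiplication by non-zero scalars. So is $\Theta_*Y$, because $\Theta(\lambda x)=|\lambda|^{r-1}\lambda\,\Theta(x)$. In a local trivialization $(p,\zeta)$ of the line bundle $\tilde\nu$, the field $\Theta_*Y$ therefore has the form $\dot p=Y_1(p)$, $\dot\zeta=Y_2(p)\zeta$, with $Y_1$ and $Y_2$ smooth. Hence it extends smoothly across $\zeta=0$.

The new zeros are the eigenlines of $A$ over the zeros of $Y_F$. At the line with eigenvalue $\lambda_i$, the eigenvalues of the linearization are those of $DY_F$, the differences $\lambda_j-\lambda_i$ for $j\ne i$, and $r\lambda_i$. They are all real and non-zero. The flow has changed only on a null set, so it is still ergodic.
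\end{proof}

\begin{lem}\label{generators}
In positive dimensions, the manifolds $Z(\nu)$ generate the unoriented cobordism groups. The oriented ones with $\K=\C$ generate the oriented cobordism groups.
\end{lem}

\begin{proof}
The product of $Z(\nu)$ with any closed manifold is a disjoint union of manifolds of the same kind. So the subgroups in question are ideals.

By Dold \cite{Do}, the unoriented ring is generated by the spaces $\R P^{2k}$ and by certain manifolds
\[
P(m,l)=(S^m\times\C P^l)/\big((p,z)\sim(-p,\bar z)\big),\qquad l\ge2 .
\]
All of these have the form $Z(\nu)$.

Next consider the oriented ring modulo torsion. By Milnor's theorem \cite[Chapter IX]{St}, it is a polynomial ring with one generator in each dimension $2d$, for $d$ even. A class can serve as this generator if its characteristic number $s_d$ is $\pm p$ when $d+1$ is a power of a prime $p$, and is $\pm1$ otherwise. Here $s_d$ is the sum of the $d$-th powers of the Chern roots, which is a Pontryagin number since $d$ is even.

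We have $s_d(\C P^d)=d+1$. Let $3\le i\le(d+1)/3$ and $l=d+1-i$. The Milnor hypersurface in $\C P^i\times\C P^l$ has $s_d=-\binom{d+1}i$. It is the projectivization of $\xi\oplus\C^{l-i}$ for a rank $i$ bundle $\xi$ over $\C P^i$. Since $l-i\ge2$, it has the form $Z(\nu)$.

These values of $s_d$ have the required greatest common divisor. To see this, let $p^e$ be the exact power of a prime $p$ dividing the odd number $d+1$, with $e\ge1$. If $d+1\ne p^e$, then $i=p^e$ gives a value prime to $p$. If $d+1=p^e$ and $e\ge2$, all the values are divisible by $p$, and $i=p^{e-1}$ gives one not divisible by $p^2$. If $d+1=p$, then $\C P^d$ suffices.

For the torsion we use the following results of Wall \cite{Wa}. Let $\mathfrak W$ be the ring of unoriented classes of manifolds $M$ whose first Stiefel--Whitney class is induced by a map $\pi:M\to S^1$. The torsion of the oriented ring is the image of the additive map which sends $[M]\in\mathfrak W$ to the class of a regular fiber of $\pi$. The ring $\mathfrak W$ is generated by orientable manifolds together with certain mapping tori $Q(m,l)$, with $l\ge2$. The monodromy of $Q(m,l)$ is the involution of $P(m,l)$ induced by a reflection of $S^m$, and $\pi$ is the projection to the circle.

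For a product of these generators, we can take $\pi$ to be the sum of the projections of its $Q$-factors. If there is no such factor, the regular fibers are empty. Otherwise the product has the form $Z(\nu)$ with $\K=\C$, and $\pi$ factors through its base. A regular fiber is then again a union of manifolds of this form.
\end{proof}

\begin{proof}[Proof of Proposition \ref{flow}]
The zero class contains $\mathbb T^n$. By Lemmas \ref{blow} and \ref{generators}, every oriented and every unoriented class contains a good manifold. Now apply Lemma \ref{bordism}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pos-thm}]
By Proposition \ref{flow} and Moser's theorem \cite{Mo}, $M$ has a good field preserving $\mu$. Let $S_t$ be its flow, and let $N$ be the integer given by Theorem \ref{dyn-thm}.

The periods of the non-constant closed orbits have a positive lower bound \cite{Yo}. So for small $t>0$, the only points of period at most $N$ for $S_t$ are the zeros of the field, and these are hyperbolic. An ergodic flow has only countably many eigenvalues, so $S_t$ is ergodic for all but countably many $t$. Apply Theorem \ref{dyn-thm} to such a map $S_t$.
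\end{proof}

Lemma \ref{surgery} also holds for $n=2$ and $k=1$. Starting from $\mathbb T^2$, it shows that the orientable surfaces of positive genus are good. Thus Theorem \ref{pos-thm} holds on them too.

\section{Non-existence of Solutions}

\begin{proof}[Proof of Theorem \ref{neg-thm}]
For the first statement, take an open set $B\subset M$ diffeomorphic to $\R^n$ with $\mu(B)>\frac12$. Let $0\le\chi\le1$ be smooth and supported in $B$, with $\int\chi\,d\mu=\frac12$. Put $f=1-2\chi$.

Suppose that \eqref{cob} holds almost everywhere with $g$ bounded, and let $k=\lfloor2\|g\|_{L^\infty}\rfloor+1$. Consider the open set of points whose first $k$ iterates, starting from the point itself, miss the support of $\chi$. On this set,
\[
g-g\circ T^k=k>2\|g\|_{L^\infty}\quad\text{a.e.}
\]
So the set is null, and therefore empty. Thus the $k$ contractible open sets $B,T^{-1}B,\dots,T^{-(k-1)}B$ cover $M$. It follows that $\cat(M)\le k-1\le2\|g\|_{L^\infty}$.

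For the second statement, let $f$ be a smooth mean-zero function of the height $z$ which vanishes only on the equator $z=0$. Choose it equal to $e^{-1/z}$ for small $z>0$, and to $-e^{-1/z^2}$ for small $z<0$. Suppose that \eqref{cob} holds with $g\in L^1$ and $T=HSH^{-1}$, where $S$ is a rotation.

Let $D_r$ be the disc of radius $r$ about a pole $p$ of $S$. Then $H(D_r)$ is $T$-invariant, so $f$ has zero integral over it. Letting $r\to0$ shows that $H(p)$ lies on the equator. For some $c>0$ and all small $r$, the set $H(D_r)$ lies between the discs of radii $cr$ and $r/c$ about $H(p)$. Hence, for suitable positive constants,
\[
\int_{H(D_r)}f\,d\mu\ge c_1r^2e^{-c_2/r}-e^{-c_3/r^2}.
\]
The right side is positive for small $r$, a contradiction.
\end{proof}

\section{Appendix: Local Solutions at Hyperbolic Periodic Orbits}

We prove the local statement used in Step 2 of the proof of Theorem \ref{cet}.

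\begin{prop}\label{local}
Let $f\in C^\infty_0$ and $S\in\D$. Let $P$ be a finite invariant set of hyperbolic periodic points of $S$. There exist a $\mu$-preserving embedding $h_P$ of a neighborhood of $P$ into $M$, and $G_0\in C^\infty(M)$, such that
\[
f\circ h_P=G_0-G_0\circ S\ \text{ near }P,\qquad f\circ h_P=G_0=0\ \text{ on }P .
\]
If $M$ is orientable, $h_P$ may be taken to preserve orientation.
\end{prop}

A function is \emph{flat} at a point if it vanishes there with all its derivatives.

\begin{lem}\label{zeros}
Either $f$ is flat at infinitely many points, or $f=\xi_0^k$ on some open set, where $k\ge1$ and $\xi_0$ is a submersion which takes the value zero.
\end{lem}

\begin{proof}
Suppose there are only finitely many flat points, and let $M_*$ be their complement. Then $M_*$ is connected, and the zero set of $f$ has empty interior. Let $Z\subset M_*$ be the set of points in the closure of both $\{f>0\}$ and $\{f<0\}$. Its complement in $M_*$ is the disjoint union of the open sets where $f\ge0$ locally and where $f\le0$ locally. Both are non-empty, so $Z\ne\emptyset$.

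Choose $p\in Z$ at which the order of vanishing $k$ of $f$ is least. Some partial derivative $y$ of $f$, of order $k-1$, has $dy(p)\ne0$. Near $p$ we have $Z\subset\{y=0\}$. Since $Z$ disconnects every small ball about $p$, it coincides with this hypersurface near $p$. Therefore $f=y^k\phi$, with $\phi$ smooth and $\phi(p)\ne0$. The integer $k$ is odd, because $f$ changes sign at $p$. Take $\xi_0=y\phi^{1/k}$.
\end{proof}

Part (1) of the next lemma is classical, and its proof goes back to Sternberg \cite{Ste}.

\begin{lem}\label{germ}
Let $R$ be a volume preserving germ with a hyperbolic fixed point at $0\in\R^n$. The following germs have the form $G-G\circ R$, with $G$ smooth and $G(0)=0$:
\begin{enumerate}
\item every germ $\varphi$ which is flat at $0$;
\item for each $k\ge1$, the germ $\xi^k$ for some submersion $\xi$ with $\xi(0)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Straighten the stable and unstable manifolds to $\{x^u=0\}$ and $\{x^s=0\}$. Cutting off the non-linear part close to $0$ extends $R$ to a diffeomorphism of $\R^n$ which is linear outside a compact set. In adapted norms, for some $\lambda<1$,
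\[
|x^s\circ R|\le\lambda|x^s|,\qquad |x^u\circ R^{-1}|\le\lambda|x^u| .
\]
We may assume that $\varphi$ has compact support. Using a cutoff which is homogeneous of degree zero, write $\varphi=\varphi_1+\varphi_2$, with $\varphi_1$ flat on $\{x^s=0\}$ and $\varphi_2$ flat on $\{x^u=0\}$. Put
\[
G=\sum_{j\ge0}\varphi_1\circ R^j-\sum_{j\ge1}\varphi_2\circ R^{-j}.
\]
Derivatives of $R^{\pm j}$ of any fixed order grow at most exponentially in $j$. Derivatives of $\varphi_1$ along forward orbits, and of $\varphi_2$ along backward orbits, decay faster than every exponential, locally uniformly. So the series converge in $C^\infty$ near $0$, and they telescope to give $G-G\circ R=\varphi$.

(2) Let $J_m$ be the algebra of $m$-jets of functions vanishing at $0$. Let $J_m^-$ be the sum of the generalized eigenspaces of $\varphi\mapsto\varphi\circ R$ for eigenvalues of modulus less than one. It consists of the jets with $\varphi\circ R^j\to0$ as $j\to\infty$, so it is a subalgebra. Truncation maps $J_{m+1}^-$ onto $J_m^-$. Also $J_1^-\ne0$, because $R$ is hyperbolic and preserves volume.

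Choose compatible jets $\xi_m\in J_m^-$ with $\xi_1\ne0$. The series $G_m=\sum_{j\ge0}\xi_m^k\circ R^j$ converge in $J_m$ and are compatible. By Borel's lemma, there are smooth $\xi$ and $G$ with these jets. Then $\xi^k-(G-G\circ R)$ is flat at $0$, and (1) completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
Consider an orbit $p,Sp,\dots,S^{q-1}p$ in $P$, and let $R=S^q$ near $p$.

In the first case of Lemma \ref{zeros}, send the points of $P$ to distinct flat points of $f$ by arbitrary $\mu$-preserving germs, with the required orientation. The sum
\[
\varphi=\sum_{j=0}^{q-1}f\circ h_P\circ S^j
\]
is then flat at $p$.

In the second case, send the points of $P$ to distinct zeros of $\xi_0$, and take $\xi$ from Lemma \ref{germ}(2). Since $n\ge2$, any submersion is locally the first coordinate of a measure preserving chart, with either orientation. So we can choose $h_P$ such that $\xi_0\circ h_P\circ S^j=\xi$ near $p$ for $0\le j<q$. Then $\varphi=q\xi^k$.

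In both cases Lemma \ref{germ} gives $\varphi=G-G\circ S^q$ near $p$, with $G(p)=0$. Define $G_0$ near the orbit by
\[
G_0\circ S^j=G-\sum_{i<j}f\circ h_P\circ S^i,\qquad 0\le j<q .
\]
It vanishes on the orbit and solves the equation near it. Do this for each orbit in $P$, and extend $G_0$ smoothly to $M$.
\end{proof}

\end{document}
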